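\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gibbs states from dynamical stability:\\ a short proof with two oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thermal equilibrium of a quantum system is modelled by a Gibbs state. Blakaj, Caro, Kouraich, Malz, and Wolf recently proved that this form is forced by stability of order two, that is, by dynamical stability in weak contact with every environment. We give a short proof of their theorem directly from the definitions. The population ratios of the system are tail probabilities for the occupation numbers of an auxiliary oscillator, and all transitions have the same temperature because one tail event contains another. The proof needs two oscillator modes instead of three. This is the least possible number, and it corrects a remark in the original work.
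\end{abstract}

\section{Introduction}

A quantum system with Hamiltonian $H$, in equilibrium at inverse temperature $\beta$, is assigned the \emph{Gibbs state}
\begin{equation}\label{eq:gibbs}
  \rho=\frac{e^{-\beta H}}{\Tr[e^{-\beta H}]}\,.
\end{equation}
There are several ways to obtain this formula from more basic principles. Arguments from \emph{typicality} find it as the reduced state of most states in an energy shell of a much larger system \cite{GLTZ06,PSW06}. Arguments from \emph{passivity} ask that no number of copies of the state can supply work in a cyclic process \cite{PW78,Len78}.

This note concerns arguments from \emph{stability}, which ask that an equilibrium state survive small changes of the dynamics. Haag, Kastler, and Trych-Pohlmeyer developed this idea for infinite systems \cite{HKT74}. Sorkin used stability of a combined system to derive the canonical ensemble in the presence of a suitably complex heat bath \cite{Sor79}. Frigerio, Gorini, and Verri \cite{FGV86} introduced the hierarchy that we use here. A state is \emph{stable of order one} if weak perturbations of $H$ move it only slightly, uniformly in time. It is \emph{stable of order two} if every environment has a state whose product with it is stable of order one. They derived \eqref{eq:gibbs} from a third level of this hierarchy, their version of the zeroth law, and expected the second level to be too weak.

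Blakaj, Caro, Kouraich, Malz, and Wolf \cite{BCKMW25} showed that the second level is already enough. Their proof, the only one we know of, starts from two structure theorems of \cite{FGV86} and from the stability of marginals. It then attaches a three-mode oscillator, solves three recursions for the state of that oscillator, and finds that the solution is not summable if two transitions of the system have different temperatures.

We prove the same theorem without the structure theorems and without solving for the state of the environment (Theorem~\ref{thm:main}). Our environment has two modes, with occupation numbers $N_1$ and $N_2$. Let $r_n$ be the population of a level at energy $E_n$ above the ground level. If $E_n$ equals the energy of $a$ quanta of the first mode and $b$ quanta of the second, stability gives
\[
  (r_n/r_0)^\ell=\Pr[N_1\ge \ell a,\ N_2\ge \ell b],\qquad \ell=1,2,\dots
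\]
For any two excited levels and any positive integers $p,q$ with $p/q<E_n/E_m$, the two frequencies can be tuned so that this yields
\[
  (r_n/r_0)^q=\Pr[N_1\ge pq,\ N_2\ge q]\le\Pr[N_1\ge pq]=(r_m/r_0)^p .
\]
The Gibbs form follows on letting $p/q$ approach $E_n/E_m$. The conclusion is slightly stronger than that of \cite{BCKMW25}, where two modes are stated to be insufficient. Remark~\ref{rem:two} locates the error in the counterexample proposed there.

Several ingredients come from earlier work. The equality of resonant populations and the use of oscillators as test environments appear in \cite{FGV86}. Comparing two transitions through a rational approximation is the last step of \cite{BCKMW25}, and it is familiar from the theory of complete passivity; see \cite{SSB15}. Frequencies that are integer fractions of a gap are used for commensurable spectra in \cite[Appendix~A]{BCKMW25}. Our contribution is the choice of the two frequencies and the comparison of tail probabilities.

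\section{Preliminaries and Previous Results}

We recall the setting of \cite{FGV86,BCKMW25} and prove the one known fact that our argument uses.

\paragraph{Hamiltonians and states}
The system and all environments obey the following condition.

\begin{assumption}[Hamiltonian]\label{ass:H}
A Hamiltonian is a self-adjoint operator $H$ with $\Tr[e^{-\beta H}]<\infty$ for every $\beta>0$.
\end{assumption}

Since $e^{-H}$ is compact and injective, $H$ has an orthonormal eigenbasis, its eigenvalues are isolated and have finite multiplicity, and there is a lowest one. A state is a density operator. It is \emph{stationary} if it commutes with $e^{-itH}$ for all $t\ge0$. A stationary state preserves each eigenspace of $H$, so it has a common eigenbasis with $H$. At $\beta=\infty$, we read \eqref{eq:gibbs} as the normalized projection onto the ground space.

We abbreviate $H\otimes\mathbf 1+\mathbf 1\otimes H'$ to $H+H'$. A \emph{two-mode oscillator} with frequencies $\omega_1,\omega_2>0$ is the Hamiltonian on $\ell^2(\mathbb N_0^2)$ given by
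\begin{equation}\label{eq:osc}
  H'\ket{j,k}=(j\omega_1+k\omega_2)\ket{j,k}.
\end{equation}
It satisfies Assumption~\ref{ass:H}, because its partition function is a product of two geometric series. We omit the zero-point energy, as additive constants affect neither the dynamics of states nor \eqref{eq:gibbs}.

\paragraph{Stability and resonance}
An operator $V$ is \emph{$H$-bounded} if it is defined on the domain of $H$ and satisfies $\|V\psi\|\le c\,(\|H\psi\|+\|\psi\|)$ there, for some constant $c$. Every bounded operator is $H$-bounded.

\begin{definition}[Stability of order one \cite{FGV86}]\label{def:one}
A stationary state $\rho$ is stable of order one for $H$ if
\begin{equation}\label{eq:stable}
  \lim_{\lambda\to0}\ \sup_{t\ge0}\Bigl(\Tr\bigl[O\,e^{-it(H+\lambda V)}\rho\,e^{it(H+\lambda V)}\bigr]-\Tr[O\rho]\Bigr)=0
\end{equation}
for all self-adjoint $H$-bounded $V$ and all self-adjoint bounded $O$.
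\end{definition}

\begin{definition}[Stability of order two \cite{FGV86}]\label{def:two}
Let $\rho$ be stationary for $H$, and let $H'$ be a Hamiltonian on another Hilbert space. Call a state $\rho'$ on that space a \emph{partner} of $\rho$ for $H'$ if $\rho\otimes\rho'$ is stable of order one for $H+H'$. The state $\rho$ is stable of order two if it has a partner for every $H'$.
\end{definition}

Stability enters our proof only through the next lemma, a special case of \cite[Theorem~1]{FGV86}. It holds because an arbitrarily weak coupling eventually exchanges two levels of equal energy.

\begin{lemma}[Resonant levels are equally populated]\label{lem:res}
Let $\sigma$ be stable of order one for a Hamiltonian $K$. If $u,v$ are orthonormal eigenvectors of $K$ with the same eigenvalue $E$, then $\bra u\sigma\ket u=\bra v\sigma\ket v$.
\end{lemma}

\begin{proof}
Take $V=\ket u\bra v+\ket v\bra u$ and $O=\ket u\bra u$. For $\lambda\neq0$,
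\[
  e^{it(K+\lambda V)}u=e^{itE}\bigl(\cos(\lambda t)\,u+i\sin(\lambda t)\,v\bigr),
\]
which is $v$ up to a phase at $t=\pi/(2|\lambda|)$. The supremum in \eqref{eq:stable} is therefore at least $\bra v\sigma\ket v-\bra u\sigma\ket u$ for every $\lambda\neq0$, so this difference is at most zero. Now exchange $u$ and $v$.
\end{proof}

\section{Two Oscillator Modes Force the Gibbs Form}

The last sentence of the following theorem is the main result of \cite[Theorem~3.1]{BCKMW25}.

\begin{theorem}\label{thm:main}
Let $H$ satisfy Assumption~\ref{ass:H}, and let $\rho$ be a stationary state that has a partner for every two-mode oscillator. Then $\rho$ is the Gibbs state \eqref{eq:gibbs} for some $\beta\in(0,\infty]$. In particular, every state that is stable of order two is a Gibbs state.
\end{theorem}

\begin{proof}
Choose an orthonormal basis with $H\ket n=E_n\ket n$ and $\rho\ket n=r_n\ket n$, and shift $H$ so that its lowest eigenvalue is $E_0=0$.

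\medskip\noindent
\emph{Population ratios are tail probabilities.}
Given frequencies $\omega_1,\omega_2>0$, let $\rho'$ be a partner for the oscillator \eqref{eq:osc}, and put
\[
  w(j,k)=\bra{j,k}\rho'\ket{j,k},\qquad T(a,b)=\sum_{j\ge a,\ k\ge b}w(j,k).
\]
Thus $w$ is a probability distribution on $\mathbb N_0^2$, and $T(0,0)=1$. Suppose that $n\ne0$ and $E_n=a\omega_1+b\omega_2$ with $a,b\in\mathbb N_0$. The orthonormal vectors $\ket n\otimes\ket{j,k}$ and $\ket0\otimes\ket{j+a,k+b}$ have the same total energy, so Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:res}
  r_n\,w(j,k)=r_0\,w(j+a,k+b).
\end{equation}
Summing over $j\ge\ell a$ and $k\ge\ell b$ gives $r_nT(\ell a,\ell b)=r_0T((\ell+1)a,(\ell+1)b)$ for $\ell\ge0$. By induction,
\begin{equation}\label{eq:tail}
  r_n^{\ell}=r_0^{\ell}\,T(\ell a,\ell b),\qquad \ell=1,2,\dots
\end{equation}

\medskip\noindent
\emph{One level.}
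If $E_n=0$, then \eqref{eq:tail} with $a=b=0$ gives $r_n=r_0$. If $E_n>0$, choose $\omega_1=\omega_2=E_n$ to get $r_n^\ell=r_0^\ell\,T(\ell,0)$. Hence $r_0$ is the largest population, and so $r_0>0$. Since $T(\ell,0)\to0$ as $\ell\to\infty$, we can write
\[
  r_n/r_0=z_n^{E_n}\quad\text{with } z_n\in[0,1)\qquad\text{whenever }E_n>0 .
\]

\medskip\noindent
\emph{Two levels.}
Let $E_m,E_n>0$, and let $p,q$ be positive integers with $p/q<E_n/E_m$. Choose the positive frequencies $\omega_1=E_m/q$ and $\omega_2=E_n-p\omega_1$, so that
\[
  E_m=q\omega_1,\qquad E_n=p\omega_1+\omega_2 .
\]
Apply \eqref{eq:tail} to level $n$ with $\ell=q$, and to level $m$ with $\ell=p$. As $w\ge0$,
\begin{equation}\label{eq:key}
  z_n^{qE_n}=T(pq,q)\le T(pq,0)=z_m^{pE_m}.
\end{equation}
Taking the power $1/(qE_n)$ and letting $p/q\uparrow E_n/E_m$ gives $z_n\le z_m$. By symmetry, all the $z_n$ have a common value $e^{-\beta}$ with $\beta\in(0,\infty]$; if there are no excited levels, any $\beta$ will do. Thus $r_n=r_0$ on the ground space and $r_n=r_0e^{-\beta E_n}$ above it, which is \eqref{eq:gibbs}.
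\end{proof}

\begin{remark}[The proposed two-mode counterexample]\label{rem:two}
It is claimed in \cite[Remark~3.3]{BCKMW25} that non-Gibbs states of a three-level system with incommensurable gaps have a partner for every two-mode oscillator. The construction there defines populations through the resonance relations and then normalizes them. The normalization step can fail, because those populations need not be summable. For example, take
\begin{equation}\label{eq:example}
  (E_0,E_1,E_2)=(0,1,\sqrt2),\qquad r_0:r_1:r_2=1:\tfrac12:\tfrac15,
\end{equation}
with $\omega_1=\sqrt2-1$ and $\omega_2=2-\sqrt2$. Then $E_1=\omega_1+\omega_2$ and $E_2=2\omega_1+\omega_2$, so \eqref{eq:res} requires
\[
  \tfrac14\,w(j,k)=w(j+2,k+2)=\tfrac15\,w(j,k+1)\qquad\text{for all }j,k\ge0 .
\]
No probability distribution grows by a factor $5/4$ with each step in $k$. The main theorem of \cite{BCKMW25} does not depend on that remark.
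\end{remark}

\begin{remark}[Two is the minimal number of modes]\label{rem:one}
The same remark of \cite{BCKMW25} correctly observes that single-mode environments do not force the Gibbs form. Indeed, the non-Gibbs state \eqref{eq:example} has a partner for every single-mode oscillator. Appendix~\ref{app} verifies this, along with the known converse of Theorem~\ref{thm:main}. Nothing in the appendix is used in the proof above.
\end{remark}

\appendix
\section{The Converse and the Case of a Single Mode}\label{app}

Both statements in Remark~\ref{rem:one} follow from a sufficient condition for stability. A version for exponentially decaying functions is part of \cite[Theorem~1]{FGV86}.

\begin{proposition}[Functions of the Hamiltonian are stable]\label{prop:conv}
If $K$ is a Hamiltonian, then every state of the form $\sigma=h(K)$ is stable of order one for $K$.
\end{proposition}

\begin{proof}
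Let $V$ be self-adjoint and $K$-bounded. We use two standard facts \cite[Chapters~V and~VII]{Kat76}. First, $K+\lambda V$ is self-adjoint for small real $\lambda$. Second, if $P_E$ is the eigenprojection of an isolated eigenvalue $E$ of finite multiplicity, then for small $\lambda$ the operator $K+\lambda V$ has a spectral projection $P_E(\lambda)$ of the same rank, and $P_E(\lambda)\to P_E$ in norm as $\lambda\to0$. The ranks are finite and constant, so the convergence also holds in the trace norm $\|\cdot\|_1$.

Since $U_t=e^{-it(K+\lambda V)}$ commutes with $P_E(\lambda)$,
\[
  \delta_E(\lambda):=\sup_{t\ge0}\|U_tP_EU_t^*-P_E\|_1\le2\|P_E(\lambda)-P_E\|_1\longrightarrow0 .
\]
Moreover, $\delta_E(\lambda)\le2\Tr P_E$ and $\sum_Eh(E)\Tr P_E=1$. By dominated convergence,
\[
  \sup_{t\ge0}\|U_t\sigma U_t^*-\sigma\|_1\le\sum_Eh(E)\,\delta_E(\lambda)\longrightarrow0,
\]
which implies \eqref{eq:stable}.
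\end{proof}

The product of the Gibbs states of $H$ and $H'$ at a common $\beta\in(0,\infty]$ is a function of $H+H'$. Hence every Gibbs state is stable of order two.

Finally, consider the state \eqref{eq:example}, which is not a Gibbs state because $2^{-\sqrt2}\ne1/5$. Attach a single mode of frequency $\omega>0$. Any two of the gaps $1$, $\sqrt2$, $\sqrt2-1$ have an irrational ratio, so at most one of them is an integer multiple of $\omega$. If $E_n-E_m=d\omega$ with $d$ a positive integer, let $\rho'$ be diagonal with populations $w(k)\propto(r_n/r_m)^{k/d}$. These are summable since $r_n<r_m$, and they satisfy $r_nw(k)=r_mw(k+d)$, which covers every degeneracy of $H+H'$. If no gap is a multiple of $\omega$, there are no degeneracies, and we take any diagonal $\rho'$. In both cases $\rho\otimes\rho'$ is a function of $H+H'$, so $\rho'$ is a partner by Proposition~\ref{prop:conv}.

\end{document}
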